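# A short, self-contained proof of the machine bounds for distributed kernel ridge regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Shang and Cheng found ranges for the number of machines in which averaged kernel ridge regression remains optimal for estimation and for testing. We give a short proof of their three main theorems, with no loss in the constants. The empirical-process bound that they assume, and then verify kernel by kernel, follows for all their kernels from one recursion between consecutive moments. We invoke no Green function, entropy bound, matrix concentration theorem or limit theorem for quadratic forms. A short addendum enlarges their range for testing by a power of the sample size.

## 1. Introduction

Split $N$ observations among $s$ machines, run kernel ridge regression on each, and average the fits. How large can $s$ be before the average loses its statistical optimality?

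### Known results

Take smoothing splines of order $m$ as the benchmark.

- Zhang, Duchi and Wainwright [ZDW] proved optimal estimation for $s\lesssim N^{(2m-1)/(2m+1)}/\log N$.
- For periodic splines on an equally spaced design, Shang and Cheng [SC] found the sharp thresholds: $N^{2m/(2m+1)}$ for estimation and $N^{(4m-1)/(4m+1)}$ for testing.
- Liu, Shang and Cheng [LSC] treated general kernels and random designs. Their main results are an error bound (Theorem 3.3), the null limit of a Wald statistic (Theorem 3.5), and its power (Theorem 3.6). For splines these allow $s=o(N^{2m/(2m+1)}/\log N)$ in estimation and $s=o(N^{(4m-3)/(4m+1)}/\log N)$ in testing.

### Known proofs

The main difficulty is to bound the discrepancy $\xi$ between the empirical and population covariances, simultaneously on all machines. In [LSC] such a bound is Assumption 4. It is verified by Green functions for splines, by an extension of that method for additive models, and by entropy bounds for Gaussian and thin-plate kernels. The null limit then needs a blockwise analysis of cross terms and de Jong's central limit theorem [dJ].

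The shortest alternative I know combines the operator form of the normal equations [SZ] with an operator Bernstein inequality [Min]. See [FS] for this method on one machine and [LWZ] for the distributed case. It moves the difficulty into the cited inequality, whose proof uses Lieb's concavity theorem, the matrix Laplace transform, an intrinsic-dimension argument and finite-rank approximation. The elementary analysis of Mourtada and Rosasco [MR] avoids these tools. However, it needs a local sample size of order $1/\lambda$, where $\lambda$ is the penalty parameter. For splines this means $s\lesssim N^{1/(2m+1)}$.

### What is new

1. **One recursion replaces the concentration machinery.** We bound each even trace moment of the covariance error by the preceding one. The recursion stops at the second moment, which is just a variance. So the dimension never appears, and the proof works directly in Hilbert space.
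2. **The testing theorems follow quickly from the error bound.** One use of Cauchy–Schwarz replaces the cross-term analysis, and the normal limit is proved directly. Power follows because an alternative shifts the null statistic upward.
3. **The conclusions are stronger.** Assumption 4 is proved in general, and bounded eigenfunctions are not needed. For splines, the test of [LSC] remains optimal for $s=o(N^{(4m-2)/(4m+1)})$. After recentering it is optimal for $s=o(N^{(4m-1)/(4m+1)}/\log N)$, which is the fixed-design threshold up to the logarithm. I have not found these two random-design ranges in the literature.

The underlying devices are known. Resampling one observation is the exchangeable-pair method of Stein and Chatterjee [Ch]. Its matrix form is due to Mackey, Jordan, Chen, Farrell and Tropp [MJCFT], including inequality (4) below and the idea of bounding the conditional variance by the random matrix itself. The statement of Theorem 1 is a Rudelson-type bound [Ru], which also follows from [Min] up to constants. The normal limit uses Lindeberg's replacement method, as applied to multilinear forms in [Ro, MOO].

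We prove everything we use from these sources. The general theorems rely only on the spectral theorem for compact operators and textbook probability. Minimax lower bounds are separate results and are not reproved here.

## 2. Setting and statements

Let $(X_i,Y_i)$, $1\le i\le N$, be i.i.d., with
$$Y_i=f(X_i)+\epsilon_i,\qquad \mathbb E[\epsilon_i\mid X_i]=0,\qquad \mathbb E[\epsilon_i^2\mid X_i]\le\sigma^2 .$$
Write $\mathbf X=(X_1,\dots,X_N)$. The function $f$ lies in a space $\mathcal H$ carrying a penalty $J(g)=J(g,g)$, which is a squared Hilbert norm or seminorm. As in [LSC], $\mathcal H$ is a separable reproducing kernel Hilbert space under
$$\langle g,g'\rangle=\mathbb E[g(X)g'(X)]+\lambda J(g,g').$$
Write $\|\cdot\|$ for this norm and for the operator norm. Let $K$ be the kernel, so that $g(x)=\langle g,K_x\rangle$. Fix a number $\kappa$ such that
$$\|K_x\|^2=K(x,x)\le\kappa\quad\text{for all }x .$$

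Partition the indices into blocks $I_1,\dots,I_s$ of size $n=N/s$, independently of the data. Define
$$\hat f_j=\operatorname*{argmin}_{g\in\mathcal H}\ \frac1n\sum_{i\in I_j}(Y_i-g(X_i))^2+\lambda J(g),\qquad \bar f=\frac1s\sum_j\hat f_j .$$

Let $B_i$ be the positive rank-one operator $g\mapsto g(X_i)K_{X_i}$, and put
$$T=\mathbb EB_1,\qquad P=I-T,\qquad T_j=\frac1n\sum_{i\in I_j}B_i,\qquad \Delta_j=T_j-T,\qquad \xi=\max_j\|\Delta_j\| .$$
We have $\langle g,Tg\rangle=\mathbb E\,g(X)^2$ and $\langle g,Pg\rangle=\lambda J(g)$, so $T$ and $P$ both lie between $0$ and $I$. With $D=\operatorname{tr}T=\mathbb EK(X,X)$ and $v=\operatorname{tr}T^2$, we have
$$B_i^2\preceq\kappa B_i,\qquad \|Pf\|^2\le\lambda J(f),\qquad v\le D\le\kappa. \tag{1}$$
The fits are unique when $\xi\le1/2$ (see Section 4). Their values off this event play no role.

**Theorem 1 (design).** *Let $N\ge2$ and $\ell=\lceil\log N\rceil$. If $n\ge2\kappa\ell$, then*
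$$\Pr\big(\xi^2>75\,\kappa\ell/n\big)\le 1/N .$$

**Theorem 2 (estimation).** *Let $\bar e=N^{-1}\sum_i\epsilon_iK_{X_i}$ and $r^2=\sigma^2\kappa/N+\lambda J(f)$. On the event $\{\xi\le1/2\}$,*
$$\mathbb E\big[\|\bar f-f\|^2\mid\mathbf X\big]\le4r^2,\qquad \mathbb E\big[\|\bar f-f+Pf-\bar e\|^2\mid\mathbf X\big]\le4\xi^2r^2 .$$
*By Theorem 1, this event has probability at least $1-1/N$ whenever $s\le N/(300\kappa\ell)$.*

For testing $f=0$, let $N\to\infty$. The space $\mathcal H$, the design law, $\lambda$ and $s$ may all depend on $N$. Assume that, for fixed $\sigma,\tau,c>0$,
$$\mathbb E[\epsilon^2\mid X]=\sigma^2,\quad \mathbb E[\epsilon^4\mid X]\le\tau,\quad \kappa\to\infty,\quad \kappa=o(N),\quad v\ge c\kappa. \tag{2}$$
The standardized Wald statistic of [LSC] is
$$S=\frac{\|\bar f\|^2-\sigma^2D/N}{\gamma},\qquad \gamma=\frac{\sigma^2\sqrt{2N(N-1)v}}{N^2}\asymp\frac{\sqrt\kappa}{N}.$$
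Put $\rho(f)=\sqrt{\lambda J(f)}+\kappa^{1/4}/\sqrt N$.

**Theorem 3 (testing).** *Assume (2) and that $\kappa\xi^2\to0$ in probability. By Theorem 1, the latter holds if $s=o(N/(\kappa^2\log N))$.*

*(i) If $f=0$, then $S$ converges in law to $\mathcal N(0,1)$.*

*(ii) For all $z,\eta>0$ there is a constant $C_0$ such that, for all large $N$,*
$$\inf_{f:\ \|f\|\ge C_0\rho(f)}\ \Pr\nolimits_f(S\ge z)\ge1-\eta .$$

### These statements contain the theorems of [LSC]

In [LSC], $J(f)=\|f\|_{\mathcal H}^2$, and the Mercer eigenpairs $(\mu_\nu,\varphi_\nu)$ satisfy
$$\|\varphi_\nu\|_{\sup}\le c_\varphi,\qquad \sum_{\nu>k}\mu_\nu\le Ck\mu_k\quad(k\ge1).$$
Conditional centering of the noise is used implicitly in their proofs.

The eigenvalues of $T$ are $t_\nu=\mu_\nu/(\mu_\nu+\lambda)$. Thus their $h^{-1}$ is $D$, their $\mathcal P_\lambda$ is $P$, and their $\max_j\xi_j$ is $\xi$. Since $K(x,x)=\sum_\nu t_\nu\varphi_\nu(x)^2$, we may take $\kappa=c_\varphi^2/h$. Their Assumption 4 reads $\xi^2=O_P(\log^bN/(nh^a))$.

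*Theorem 3.3 of [LSC]* assumes $\log^bN=o(nh^a)$, so $\xi\to0$ in probability. Theorem 2 with $\sigma^2=c_\pi$ gives both of its inequalities, with its constant $8$ improved to $4$.

*Theorems 3.5 and 3.6 of [LSC]* assume $h\to0$, $Nh^2\to\infty$ and $\log^bN=o(nh^{a+1})$. These give $\kappa\to\infty$, $\kappa=o(N)$ and $\kappa\xi^2\to0$ in probability. To check $v\ge c\kappa$, let $k$ be the first index with $\mu_k\le\lambda$. Then
$$v\ge(k-1)/4,\qquad D\le k+\lambda^{-1}\sum_{\nu>k}\mu_\nu\le(1+C)k ,$$
and $D\to\infty$. So Theorem 3 applies. Their separation $d_{N,\lambda}$ is at least a constant times $\rho(f)$, so both theorems follow.

Finally, Theorem 1 proves Assumption 4 with $a=b=1$ throughout the relevant range. All four verifications in [LSC] have $a,b\ge1$, so Theorem 1 replaces them all.

## 3. Proof of Theorem 1

Consider one machine, label its observations $1,\dots,n$, and write $\Delta$ for its $\Delta_j$. Set $M_p=\mathbb E\operatorname{tr}\Delta^{2p}$. The operators inside the traces below have bounded trace norms, so traces and expectations commute. We claim that
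$$M_1\le\frac{\kappa^2}{n},\qquad M_p\le\frac{10p\kappa}{n}\,M_{p-1}\quad\text{for }2\le p\le\frac n{2\kappa}. \tag{3}$$
The first bound is the variance of a mean of $n$ independent operators of Hilbert–Schmidt norm at most $\kappa$.

For the second, replace $B_1$ by an independent copy $B'$. This turns $\Delta$ into $\Delta'$. Put $W=\Delta-\Delta'=(B_1-B')/n$ and $q=2p-1$. The function $t^{q-1}$ is convex, so the trapezoid bound for its integral gives
$$(x-y)(x^q-y^q)\le\tfrac q2(x-y)^2(x^{q-1}+y^{q-1})\qquad(x,y\in\mathbb R).$$
Take orthonormal eigenbases $\Delta u_a=x_au_a$ and $\Delta'u'_b=y_bu'_b$. Apply the inequality to $(x_a,y_b)$, multiply by $\langle u_a,u'_b\rangle^2$, and sum over $a$ and $b$. Since $\langle u_a,Wu'_b\rangle=(x_a-y_b)\langle u_a,u'_b\rangle$, the result is
$$\operatorname{tr}\big[W(\Delta^q-\Delta'^{\,q})\big]\le\tfrac q2\operatorname{tr}\big[W^2(\Delta^{q-1}+\Delta'^{\,q-1})\big]. \tag{4}$$

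In an expected trace against a power of $\Delta$, we may replace $B_1$ by the sample mean $\Delta+T$, by symmetry. We may also replace $B'$ by $T$, by independence. Moreover, (1) gives
$$n^2W^2\preceq2(B_1^2+B'^2)\preceq2\kappa(B_1+B').$$
Swapping $B_1$ and $B'$ preserves the joint law, exchanges $\Delta$ and $\Delta'$, and changes the sign of $W$. Hence, using (4) and $\Delta^{q-1}\succeq0$,
$$
\begin{aligned}
M_p&=n\,\mathbb E\operatorname{tr}[W\Delta^q]
=\frac n2\,\mathbb E\operatorname{tr}[W(\Delta^q-\Delta'^{\,q})]
\le\frac{nq}2\,\mathbb E\operatorname{tr}[W^2\Delta^{q-1}]\\
&\le\frac{q\kappa}n\,\mathbb E\operatorname{tr}[(B_1+B')\Delta^{q-1}]
=\frac{q\kappa}n\,\mathbb E\operatorname{tr}[(\Delta+2T)\Delta^{q-1}].
\end{aligned}
$$
Now $\Delta+2T\preceq\Delta+2I\preceq\frac12(\Delta^2+5I)$, so
$$M_p\le\frac{p\kappa}{n}\,(M_p+5M_{p-1}).$$
Since $p\kappa/n\le1/2$, this proves (3).

Iterating (3) gives $M_\ell\le\kappa(10\kappa\ell/n)^\ell$. We have $\xi^{2\ell}\le\sum_j\operatorname{tr}\Delta_j^{2\ell}$ and $s\kappa\le N$. Markov's inequality therefore yields
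$$\Pr(\xi^2>75\kappa\ell/n)\le s\kappa\,(7.5)^{-\ell}\le N\exp(-2\ell)\le1/N.\qquad\blacksquare$$

## 4. Proof of Theorem 2

Put $A_j=T_j+P=I+\Delta_j$ and $e_j=n^{-1}\sum_{i\in I_j}\epsilon_iK_{X_i}$. When $\xi\le1/2$, each $A_j$ is positive and invertible, with
$$\|A_j^{-1}\|\le2,\qquad \|A_j^{-1}-I\|\le2\xi .$$
Up to an additive constant, the objective of machine $j$ is $\langle g,A_jg\rangle-2\langle g,T_jf+e_j\rangle$. Its unique minimizer therefore satisfies
$$\hat f_j-f=A_j^{-1}(e_j-Pf). \tag{5}$$

Let $C_1,\dots,C_s$ be any operators that depend only on $\mathbf X$. Given $\mathbf X$, the errors are independent and centered. So, by (1),
$$
\mathbb E\Big[\Big\|\frac1s\sum_jC_j(e_j-Pf)\Big\|^2\,\Big|\,\mathbf X\Big]
\le\frac{\sigma^2}{N^2}\sum_j\sum_{i\in I_j}\|C_jK_{X_i}\|^2+\Big\|\frac1s\sum_jC_jPf\Big\|^2
\le r^2\max_j\|C_j\|^2 .
$$
By (5), the choices $C_j=A_j^{-1}$ and $C_j=A_j^{-1}-I$ give the two claims. $\blacksquare$

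## 5. Proof of Theorem 3

In this section $C$ denotes constants that depend only on $\sigma,\tau,c$. We first treat the noise term $\bar e$, which does not depend on the partition.

**Lemma.** *Under (2), $(\|\bar e\|^2-\sigma^2D/N)/\gamma$ converges in law to $\mathcal N(0,1)$.*

*Proof.* The vectors $Z_i=\epsilon_iK_{X_i}/\sigma$ are i.i.d. and centered, with covariance $T$. Let $G_i$ be i.i.d. centered Gaussian vectors with covariance $T$, independent of the data. For $z_i=Z_i$ or $z_i=G_i$, and for any $u\in\mathcal H$,
$$\mathbb E\|z_i\|^2=D,\qquad \mathbb E\|z_i\|^4\le C\kappa^2,\qquad \mathbb E|\langle z_i,u\rangle|^3\le C\sqrt\kappa\,\|u\|^3. \tag{6}$$
For $Z_i$, use $\|K_x\|^2\le\kappa$, $|u(x)|\le\sqrt\kappa\|u\|$ and $\mathbb Eu(X)^2\le\|u\|^2$. For $G_i$, use $\mathbb E\|G_i\|^4=D^2+2v$, $T\preceq I$ and $\kappa\ge1$ for large $N$.

Write
$$\frac{N^{-1}\|\sum_iz_i\|^2-D}{\sqrt{2v}}=Q(z)+\frac{\sum_i(\|z_i\|^2-D)}{N\sqrt{2v}},\qquad Q(z)=\frac{\sum_{i\ne k}\langle z_i,z_k\rangle}{N\sqrt{2v}}. \tag{7}$$
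For either sequence, the term added to $Q(z)$ has mean zero and variance $O(\kappa/N)=o(1)$.

For $z=G$, the left side of (7) has the law of $\sum_\nu t_\nu(g_\nu^2-1)/\sqrt{2v}$. Here $t_\nu\in[0,1]$ are the eigenvalues of $T$, and the $g_\nu$ are independent standard normals. Since $\sum_\nu t_\nu^3/v^{3/2}\le v^{-1/2}\to0$, Lyapunov's theorem shows that this sum, and hence $Q(G)$, tends in law to $\mathcal N(0,1)$.

Now replace $G_i$ by $Z_i$, one index at a time. At step $i$,
$$Q=Q_i+\frac{2\langle z_i,U_i\rangle}{N\sqrt{2v}},\qquad U_i=\sum_{k\ne i}z_k ,$$
where $(Q_i,U_i)$ is independent of $(Z_i,G_i)$. Expanding the fourth power gives
$$\mathbb E\|U_i\|^4\le3N^2\max_k\mathbb E\|z_k\|^4\le CN^2\kappa^2 .$$

Let $\phi$ be a bounded function with three bounded derivatives, and expand $\phi(Q)$ about $Q_i$. The terms of order at most two have the same expectation for $Z_i$ and $G_i$. By (6), the remainders from all $N$ steps total at most
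$$C\|\phi'''\|_\infty\,N\cdot\frac{\sqrt\kappa\,(N\kappa)^{3/2}}{N^3v^{3/2}}=O\big(\sqrt{\kappa/N}\big)=o(1).$$
So $Q(Z)$ also tends in law to $\mathcal N(0,1)$. The lemma follows from (7), because $\bar e=\sigma N^{-1}\sum_i Z_i$ and $\gamma\sim\sigma^2\sqrt{2v}/N$. $\square$

For the rest of the proof, work on $\{\xi\le1/2\}$. The probability of this event tends to one and does not depend on $f$. By (5),
$$\bar f=g+w,\qquad g=f-\frac1s\sum_jA_j^{-1}Pf,\qquad w=\frac1s\sum_jA_j^{-1}e_j .$$
The vector $w$ is the estimator obtained from the same design and noise when $f=0$. Let $S_0$ be the corresponding statistic.

**(i)** Apply Theorem 2 with $f=0$, and apply Cauchy–Schwarz to $\|w\|^2-\|\bar e\|^2=\langle w-\bar e,w+\bar e\rangle$. This gives
$$\mathbb E\Big[\big|\|w\|^2-\|\bar e\|^2\big|\ \Big|\ \mathbf X\Big]\le6\sigma^2\xi\kappa/N\le C\xi\sqrt\kappa\,\gamma=o_P(\gamma).$$
The lemma now proves (i).

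**(ii)** Let $\|f\|\ge C_0\rho(f)$ with $C_0\ge2$. Since $\|g-f\|\le2\sqrt{\lambda J(f)}$, we have $\|g\|^2\ge C_0^2\sqrt\kappa/N$. Also $T_j\preceq A_j$, so
$$A_j^{-1}T_jA_j^{-1}\preceq A_j^{-1}\preceq2I. \tag{8}$$
Therefore
$$\mathbb E[\langle g,w\rangle^2\mid\mathbf X]=\frac{\sigma^2}{Ns}\sum_j\langle g,A_j^{-1}T_jA_j^{-1}g\rangle\le\frac{2\sigma^2\|g\|^2}N .$$

By Chebyshev's inequality, $|\langle g,w\rangle|\le\|g\|^2/4$ except with conditional probability at most $32\sigma^2/(C_0^2\sqrt\kappa)$. This bound tends to zero and does not depend on $f$. Outside the exceptional event, $\|\bar f\|^2\ge\|w\|^2+\|g\|^2/2$. Since $\gamma\le\sigma^2\sqrt{2\kappa}/N$, it follows that
$$S\ge S_0+\frac{C_0^2}{3\sigma^2}.$$
The statistic $S_0$ does not depend on $f$, and it is asymptotically standard normal by (i). Taking $C_0$ large proves (ii). $\blacksquare$

This completes the proof of the main theorems of [LSC].

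## 6. Explicit ranges

Under the eigenfunction assumption of [LSC], one simply substitutes $\kappa=c_\varphi^2/h$. For splines, the following direct calculation avoids that assumption.

**Smoothing and thin-plate splines.** Let $\mathcal H$ be the Sobolev space of integer order $m>d/2$ on $[0,1]^d$, with
$$J(g)=\sum_{|\beta|=m}\frac{m!}{\beta!}\int(\partial^\beta g)^2 .$$
Let the design density lie between two positive constants, and put $\delta=\lambda^{1/(2m)}\le1$.

The classical Sobolev inequality on the unit cube states that $\sup g^2\le C(\int g^2+J(g))$. Rescaling it to a subcube of side $\delta$ containing $x$ gives $g(x)^2\le C\delta^{-d}\|g\|^2$. So we may take $\kappa=C\delta^{-d}$.

Next take $\lfloor1/\delta\rfloor^d$ disjointly supported copies $u_k$ of a fixed smooth bump, rescaled to side $\delta$. They are orthogonal, and $\langle u_k,Tu_k\rangle\asymp\|u_k\|^2\asymp\delta^d$. Hence
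$$v\ge\sum_k\frac{\langle u_k,Tu_k\rangle^2}{\|u_k\|^4}\ge c\kappa .$$

For bounded $J(f)$, Theorems 2 and 3 now give the minimax rates.

- With $\lambda\asymp N^{-2m/(2m+d)}$ and $s=o(N^{2m/(2m+d)}/\log N)$, we have $\|\bar f-f\|=O_P(N^{-m/(2m+d)})$.
- With $\lambda\asymp N^{-4m/(4m+d)}$ and $s=o(N^{(4m-3d)/(4m+d)}/\log N)$, the test has separation rate $N^{-2m/(4m+d)}$.

For $d=1$ this is Corollary 3.8 of [LSC]. For $d=2$ both ranges exceed those of their Corollary 3.14 by a power of $N$.

**Additive models.** Take $d$ independent coordinates, with densities between two fixed positive constants, and centered spline components. Then $\mathcal H$ and $T$ split as orthogonal direct sums, so $K(x,x)$ and $v$ add over the coordinates. Centering a component removes the constant eigenfunction, which lowers each of these quantities by one. Thus $\kappa\asymp v\asymp d\lambda^{-1/(2m)}$ as $\lambda\to0$, uniformly in $d$.

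Suppose $J(f)=O(d)$. The choices $\lambda\asymp N^{-2m/(2m+1)}$ for estimation and $\lambda\asymp(dN^2)^{-2m/(4m+1)}$ for testing give the rates and ranges of their Corollary 3.10.

## 7. Addendum: more machines for testing

The condition $\kappa\xi^2\to0$ is needed only to control the mean of the statistic. On $\{\xi\le1/2\}$, the exact conditional null mean of $\|\bar f\|^2$ is
$$\theta=\frac{\sigma^2}{N^2}\sum_j\sum_{i\in I_j}\|A_j^{-1}K_{X_i}\|^2=\frac{\sigma^2}{Ns}\sum_j\operatorname{tr}(A_j^{-2}T_j).$$
Each machine can compute its own summand and transmit it as one extra number.

**Theorem 4.** *Assume (2) and $s=o(N/(\kappa\log N))$.*

*(a) Both conclusions of Theorem 3 hold for $(\|\bar f\|^2-\theta)/\gamma$.*

*(b) If also $s=o(N/\kappa^{3/2})$, they hold for $S$ itself.*

*Proof.* By Theorem 1, $\xi\to0$ in probability, so we again work on $\{\xi\le1/2\}$. The proof of Theorem 3(ii) applies to any centering that does not depend on $f$ and that gives the null limit. It therefore suffices to prove the null limits.

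(a) Write $w=L\epsilon$ and $\bar e=L_0\epsilon$. Here $L,L_0:\mathbb R^N\to\mathcal H$ have columns $A_j^{-1}K_{X_i}/N$ and $K_{X_i}/N$ respectively, for $i\in I_j$. By (8) and $T_j\preceq A_j\preceq2I$, both maps have norm at most $\sqrt{2/N}$. Also $\|L-L_0\|_{\rm HS}\le2\xi\sqrt{\kappa/N}$. Hence the symmetric matrix
$$\Gamma=L^*L-L_0^*L_0=L^*(L-L_0)+(L-L_0)^*L_0$$
satisfies $\|\Gamma\|_{\rm HS}\le6\xi\sqrt\kappa/N=o_P(\gamma)$.

The difference $\|w\|^2-\|\bar e\|^2=\epsilon^\top\Gamma\epsilon$ has conditional variance
$$\sum_i\Gamma_{ii}^2\operatorname{Var}(\epsilon_i^2\mid X_i)+2\sigma^4\sum_{i\ne k}\Gamma_{ik}^2\le2\tau\|\Gamma\|_{\rm HS}^2 .$$
Therefore
$$\|w\|^2-\theta=\|\bar e\|^2-\mathbb E[\|\bar e\|^2\mid\mathbf X]+o_P(\gamma).$$
Finally,
$$\mathbb E[\|\bar e\|^2\mid\mathbf X]=\frac{\sigma^2}{N^2}\sum_iK(X_i,X_i)=\frac{\sigma^2D}N+O_P(\kappa N^{-3/2}),$$
and $\kappa N^{-3/2}=o(\gamma)$. The lemma gives the limit.

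(b) For $|x|\le1/2$ we have $0\le(1+x)^{-2}-1+2x\le8x^2$. Since $T_j=T+\Delta_j$ and $0\preceq T_j\preceq\frac32I$, this yields
$$\big|\operatorname{tr}(A_j^{-2}T_j)-D-\operatorname{tr}[(I-2T)\Delta_j]\big|\le10\operatorname{tr}\Delta_j^2 .$$
Average over $j$. The linear term becomes the centered mean of the $N$ independent variables $\langle K_{X_i},(I-2T)K_{X_i}\rangle$, each bounded by $\kappa$ in absolute value. The right side has expectation at most $10\kappa^2/n$, by (3). Thus
$$N\theta/\sigma^2-D=O_P\big(\kappa/\sqrt N+\kappa^2/n\big)=o_P(\sqrt\kappa).$$
The two centerings differ by $o_P(\gamma)$, so (b) follows from (a). $\blacksquare$

For the Sobolev spaces of Section 6, the test of [LSC] therefore attains the rate $N^{-2m/(4m+d)}$ for $s=o(N^{(4m-2d)/(4m+d)})$. The recentered test attains it for $s=o(N^{(4m-d)/(4m+d)}/\log N)$.

## References

- [Ch] S. Chatterjee, Stein's method for concentration inequalities, *Probab. Theory Related Fields* 138 (2007).
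- [dJ] P. de Jong, A central limit theorem for generalized quadratic forms, *Probab. Theory Related Fields* 75 (1987).
- [FS] S. Fischer and I. Steinwart, Sobolev norm learning rates for regularized least-squares algorithms, *JMLR* 21 (2020).
- [LSC] M. Liu, Z. Shang and G. Cheng, How many machines can we use in parallel computing for kernel ridge regression?, arXiv:1805.09948. All numbering and comparisons refer to this version. See also their paper Nonparametric distributed learning under general designs, *Electron. J. Statist.* 14 (2020).
- [LWZ] S.-B. Lin, D. Wang and D.-X. Zhou, Distributed kernel ridge regression with communications, *JMLR* 21 (2020).
- [Min] S. Minsker, On some extensions of Bernstein's inequality for self-adjoint operators, *Statist. Probab. Lett.* 127 (2017).
- [MJCFT] L. Mackey, M. I. Jordan, R. Y. Chen, B. Farrell and J. A. Tropp, Matrix concentration inequalities via the method of exchangeable pairs, *Ann. Probab.* 42 (2014).
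- [MOO] E. Mossel, R. O'Donnell and K. Oleszkiewicz, Noise stability of functions with low influences: invariance and optimality, *Ann. of Math.* 171 (2010).
- [MR] J. Mourtada and L. Rosasco, An elementary analysis of ridge regression with random design, arXiv:2203.08564.
- [Ro] V. I. Rotar', Limit theorems for polylinear forms, *J. Multivariate Anal.* 9 (1979).
- [Ru] M. Rudelson, Random vectors in the isotropic position, *J. Funct. Anal.* 164 (1999).
- [SC] Z. Shang and G. Cheng, Computational limits of a distributed algorithm for smoothing spline, *JMLR* 18 (2017).
- [SZ] S. Smale and D.-X. Zhou, Learning theory estimates via integral operators and their approximations, *Constr. Approx.* 26 (2007).
- [ZDW] Y. Zhang, J. Duchi and M. Wainwright, Divide and conquer kernel ridge regression: a distributed algorithm with minimax optimal rates, *JMLR* 16 (2015).
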